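\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Exact minimax rates for density-dependent McKean--Vlasov diffusions}
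\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating the density-dependent drift coefficient of a McKean--Vlasov diffusion on $\R^d$, and its stationary density, from $n$ independent stationary observations. For every confining $C^2$ potential and every H\"older exponent $\beta>0$, the rates are $n^{-2(\beta+1)/(2\beta+3)}$ in Kullback--Leibler divergence and $n^{-\beta/(2\beta+3)}$ for the coefficient on interior intervals. This removes the logarithmic factors and the auxiliary hypotheses from the bounds of Belomestny and Morozova. We then treat the whole range on which the coefficient is identifiable. For every such potential and $1\le p<\infty$, the minimax $L^p$-risk is equivalent to an explicit functional of the volumes of the energy shells. For the Ornstein--Uhlenbeck potential and $p=2$, the interior rate extends to the whole range exactly when $(d-4)\beta<3$, and beyond this threshold the rate is $n^{-(2\beta+1)/(4\beta+4+d)}$. We also give estimators that adapt to $\beta$.

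\medskip
\noindent\textbf{Keywords:} McKean--Vlasov SDEs, minimax rates, invariant measure, maximum likelihood, multiscale methods, adaptation.\\
\noindent\textbf{MSC 2020:} 62G05, 62G20, 62C20, 60H10.
\end{abstract}

\section{Introduction}

A cloud of particles in equilibrium carries information on how its drift responds to local crowding. This paper determines how accurately that response can be recovered from one snapshot. The model is
\begin{equation}\label{eq:model}
\dd X_t=-\Xi(p_t(X_t))\nabla V(X_t)\,\dd t+\sqrt2\,\dd W_t ,
\end{equation}
in which $p_t$ is the density of $X_t\in\R^d$, the potential $V$ is known, and the coefficient $\Xi$ is unknown, takes values in $[\kappa,K]$ and is $\beta$-H\"older. We observe $n$ independent draws from the stationary density $\pi_\Xi$. They identify $\Xi$ on $(0,a_\Xi]$, where $a_\Xi=\max\pi_\Xi$.

The problem was posed by Belomestny and Morozova \cite{BM}. For $\beta>1$ and a neural-network sieve maximum-likelihood estimator they proved
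\begin{equation}\label{eq:old}
\begin{split}
\KL(\pi_\Xi\Vert\pi_{\wh\Xi_n})&=O_\Prob\bigl((b_n\log n/n)^{2(\beta+1)/(2\beta+3)}\bigr),\\
\|\wh\Xi_n-\Xi\|_{L^2(I)}&=O_\Prob\bigl((b_n\log n/n)^{\beta/(2\beta+3)}\bigr),
\end{split}
\end{equation}
with $b_n\lesssim\log n$ and $I\Subset(0,a_\Xi)$. They also proved a lower bound $n^{-\beta/(2\beta+3)}$ for the second loss. This leaves a logarithmic gap. It also leaves out both ends of the identifiable range, which correspond to the tails and to the mode of $\pi_\Xi$. We settle both points.

\begin{enumerate}
\item The bounds \eqref{eq:old} hold in expectation with $b_n\log n$ replaced by $1$, for every $\beta>0$ and every confining potential, and both are then minimax optimal (Theorems~\ref{thm:mle} and~\ref{thm:lower}). Under the hypotheses of \cite{BM}, their own estimator attains these rates.

\item Our main result gives the minimax risk on the whole range, with no further hypothesis on $V$. Normalize $\min V=0$. For a dyadic interval $J\subset[0,\infty)$ of length at most one, put $w_\lambda(J)=|J|e^{-\lambda\inf J}$ and $\mu(J)=\mathrm{Leb}\{V\in J\}$. For $1\le p<\infty$,
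\begin{equation}\label{eq:main}
\inf_{\wh\Xi}\sup_{\Xi}\E\|\wh\Xi-\Xi\|_{L^p(0,a_\Xi)}^p
\asymp\sup_{\lambda\in[\kappa,K]}\ \sum_{J:\ n\,w_\lambda(J)^{2\beta+1}|J|\mu(J)\le1}w_\lambda(J)^{\beta p+1}
\end{equation}
(Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\item For the Ornstein--Uhlenbeck potential, and for any potential with nondegenerate minima and a mild growth bound, \eqref{eq:main} gives the $L^2(0,a_\Xi)$-rate
\begin{equation}\label{eq:ou}
\begin{cases}
n^{-\beta/(2\beta+3)},&(d-4)\beta<3,\\
n^{-\beta/(2\beta+3)}\sqrt{\log n},&(d-4)\beta=3,\\
n^{-(2\beta+1)/(4\beta+4+d)},&(d-4)\beta>3.
\end{cases}
\end{equation}
The loss in high dimension comes from the mode, and the tails cost nothing. Without a growth bound, the rate can be arbitrarily slow.

\item The density rate is attainable without knowing $\beta$, and so is \eqref{eq:ou} in its first two cases. In the third case adaptation replaces $n$ by $n/\log n$, and this is unavoidable.
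\end{enumerate}

After a review of earlier work in Section~\ref{sec:lit}, Section~\ref{sec:model} sets up the model and a local inversion lemma. Section~\ref{sec:mle} treats maximum likelihood, and Section~\ref{sec:upper} treats the whole range. Lower bounds follow in Section~\ref{sec:lower} and explicit rates in Section~\ref{sec:explicit}. The Appendix contains the longer proofs.

\section{Literature Review}\label{sec:lit}

Equations with pointwise dependence on the density are studied in \cite{BR}. Well-posedness and ergodicity of \eqref{eq:model} for a quadratic potential are proved in \cite{BMou}. Nonparametric inference for other McKean--Vlasov models is developed in \cite{DH,Am,NPR}. To our knowledge, the only earlier rates for the present problem are Theorems~6.2, 6.7 and~7.2 of \cite{BM}. From that paper we take the reduction to the energy $V(X)$, the inverse-profile coordinates, and the idea of perturbing the inverse profile in lower bounds.

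Hellinger rates for likelihood estimators are classical \cite{BiM,WS}. Our Kullback--Leibler bound applies an offset empirical-process argument, in the spirit of \cite{LRS}, on each energy shell.

The closest analogues of \eqref{eq:main} come from regression with uneven design. Ga\"iffas \cite{Ga} found pointwise rates at a zero of the design density, and Antoniadis, Pensky and Sapatinas \cite{APS} showed how such zeros change global rates. Schmidt-Hieber and Zamolodtchikov \cite{SZ} describe local rates for Lipschitz functions by a mass-balance equation, under a doubling condition. The condition on $J$ in \eqref{eq:main} is a balance of the same kind. Here the inverse problem is nonlinear and no doubling is assumed.

Selecting a smooth function that fits the data on intervals of all scales goes back to Nemirovski; see \cite{DKM,GLM}. Our estimator instead minimizes a weighted count of the intervals on which the fit fails. The adaptation arguments follow ideas of Lepski \cite{Le} and Brown and Low \cite{BL}. The other lower bounds use Assouad's method \cite{Ts}.

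\section{Model, energy measure, and local inversion}\label{sec:model}

\subsection{Model assumptions}

Fix $0<\kappa<K$. The following assumption is in force throughout. It is weaker than Assumption~3.1 of \cite{BM}, up to adding a constant to $V$.

\begin{assumption}\label{ass:V}
The potential $V$ is $C^2$ and coercive with $\min V=0$, and $Z_a:=\int_{\R^d}e^{-aV}$ is finite for some $a\in(0,\kappa)$.
\end{assumption}

Put $a_-=1/Z_\kappa$ and $a_+=1/Z_K$, and fix $U\ge a_+$. For $\beta>0$ let $k=\lceil\beta\rceil-1$ and
\[
|\xi|_\beta=\max\Bigl\{\max_{1\le i\le k}U^i\|\xi^{(i)}\|_\infty,\ U^\beta\sup_{r\ne u}\frac{|\xi^{(k)}(r)-\xi^{(k)}(u)|}{|r-u|^{\beta-k}}\Bigr\}.
\]
For $H>0$ the coefficient class is
\[
\cF_\beta=\cF_\beta(H)=\{\xi:[0,U]\to[\kappa,K]\ :\ |\xi|_\beta\le H\}.
\]
It is compact in $C[0,U]$, and the powers of $U$ ensure that $\cF_\beta\subset\cF_b$ for $b\le\beta$.

Unless indicated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $V,\kappa,K,U,H,\beta$ and the loss exponent $p$. In Sections~\ref{sec:model}--\ref{sec:upper}, the proofs give constants that are uniform for $\beta$ in compact subsets of $(0,\infty)$.

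\subsection{Stationary profile and energy measure}

Let $\mu(B)=\mathrm{Leb}\{x:V(x)\in B\}$. This measure is locally finite and may have atoms. As in \cite[Proposition~3.4]{BM}, the zero-flux stationary density is $\pi_\xi=q_\xi\circ V$, where $q_\xi'=-q_\xi\,\xi(q_\xi)$ and $\int q_\xi\,\dd\mu=1$. Equivalently, $q_\xi$ is the inverse on $[0,\infty)$ of
\[
s_\xi(r)=\int_r^{a_\xi}\frac{\dd u}{u\xi(u)},\qquad 0<r\le U .
\]
No Lipschitz condition is needed for this definition. For a trial value $a$ of $a_\xi$, the inverse lies between $ae^{-Ks}$ and $ae^{-\kappa s}$, and its $\mu$-integral is continuous and strictly increasing in $a$. Hence $a_\xi\in[a_-,a_+]$ is unique and depends continuously on $\xi$, and
\begin{equation}\label{eq:env}
a_-e^{-Ks}\le q_\xi(s)\le a_+e^{-\kappa s}.
\end{equation}
We observe independent $X_1,\dots,X_n\sim\pi_\xi$. The energies $V(X_i)$ have law $P_\xi=q_\xi\,\dd\mu$, and $P_n$ denotes their empirical measure.

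\begin{lemma}\label{lem:basic}
Let $\xi,\zeta\in\cF_\beta$.
\begin{enumerate}
\item[(a)] $q_\xi(s)\asymp e^{-\xi(0)s}$ for $s\ge0$.
\item[(b)] The function $D(s)=s_\zeta(q_\xi(s))-s$ satisfies
\[
\kappa|D|\le|\log(q_\zeta/q_\xi)|\le K|D|,\qquad D'=(\xi/\zeta)\circ q_\xi-1 .
\]
\item[(c)] If $0<t\le M$, every interval $B\subset[t,2t]$ has $\mu(B)\ge c_M|B|\,t^{d/2-1}$. If $|\nabla V|\le Ce^{2\kappa V}$, then also $\mu(B)\ge c|B|e^{-2\kappa\inf B}$ for intervals $B\subset[1,\infty)$ with $|B|\le1$.
\end{enumerate}
\end{lemma}
See Appendix~\ref{pf:basic} for the proof. By (c), $\mu$ dominates a multiple of Lebesgue measure on each compact subinterval of $(0,\infty)$, even across critical values of $V$.

\subsection{From interval probabilities to the coefficient}

Let $N$ be the least power of two with $N\ge4(k+1)$. The \emph{bins} of an interval $W$ are the $N$ half-open intervals of equal length into which it divides.

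\begin{lemma}\label{lem:block}
Let $\xi,\zeta\in\cF_\beta$, and let $W\subset[0,\infty)$ be an interval with $|W|\le1$. Let $R\subset[0,U]$ be an interval containing $q_\xi(W)$, with $|R|\le\Lambda|q_\xi(W)|$. Then
\[
\sup_R|\xi-\zeta|\le C_\Lambda\Bigl(|R|^\beta+\frac1{|W|}\max_{B\text{ bin of }W}\Bigl|\log\frac{P_\zeta(B)}{P_\xi(B)}\Bigr|\Bigr).
\]
\end{lemma}
See Appendix~\ref{pf:block} for the proof. The constant does not depend on how $\mu$ is distributed within $W$, which is why arbitrary potentials can be treated.

\section{Log-Free Oracle Inequality for the Stationary Density}\label{sec:mle}

Let $\cX\subset\cF_\beta$ be any nonempty deterministic sieve, and let $\wh\Xi_n\in\cX$ be an estimator with
\[
P_n\log q_{\wh\Xi_n}\ge\sup_{\zeta\in\cX}P_n\log q_\zeta-\ve_{\rm opt}
\]
for a deterministic $\ve_{\rm opt}\ge0$.

\begin{theorem}\label{thm:mle}
For all $\beta>0$, $n\ge1$ and $\xi\in\cF_\beta$,
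\[
\E_\xi\KL(\pi_\xi\Vert\pi_{\wh\Xi_n})\le\mathfrak R:=2\inf_{\zeta\in\cX}\KL(\pi_\xi\Vert\pi_\zeta)+2\ve_{\rm opt}+Cn^{-2(\beta+1)/(2\beta+3)} .
\]
If $I=[r_-,r_+]$ and $0<r_-<r_+<a'\le a_\xi$, then
\[
\E_\xi\|\wh\Xi_n-\xi\|^2_{L^2(I)}\le C_{I,a'}\,\mathfrak R^{\beta/(\beta+1)} .
\]
\end{theorem}
See Appendix~\ref{pf:mle} for the proof.

The choice $\cX=\cF_\beta$, $\ve_{\rm opt}\le1/n$ gives \eqref{eq:old} without logarithms. It does not require $\beta>1$, separation of $\xi$ from $\kappa$ and $K$, polynomial growth of the level-set measure, or the absence of critical values, all of which are assumed in \cite{BM}.

The network sieve of size $m$ in \cite{BM} lies in a fixed class $\cF_\beta(H)$. Under the hypotheses of that paper, its approximation error is $O(m^{-2(\beta+1)})$ in Kullback--Leibler divergence \cite[Proposition~6.1]{BM}. That estimator therefore attains the log-free rates for every $m\ge n^{1/(2\beta+3)}$.

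\begin{corollary}
There is a density estimator $\wh\pi_n$, depending on neither $\beta$ nor $H$, such that for all $\beta,H>0$
\[
\sup_{\xi\in\cF_\beta(H)}\E_\xi\KL(\pi_\xi\Vert\wh\pi_n)=O\bigl(n^{-2(\beta+1)/(2\beta+3)}\bigr).
\]
\end{corollary}
\begin{proof}
Given countably many densities $f_j$ and prior probabilities $\omega_j$, the progressive mixture $\bar f$ built from $m$ observations of $\pi$ satisfies
$\E\,\KL(\pi\Vert\bar f)\le\inf_j\{\KL(\pi\Vert f_j)+\log(1/\omega_j)/(m+1)\}$ \cite{Ya,Ca}.
On half of the sample, compute the likelihood estimators over $\cF_{i/\log n}(M)$ for all integers $i,M\ge1$. Mix them on the other half with weights $1/(i(i+1)M(M+1))$. The pair $i=\lfloor\beta\log n\rfloor$, $M=\lceil H\rceil$ attains the stated rate by Theorem~\ref{thm:mle}, and its penalty is $O(\log\log n/n)$.
\end{proof}

\section{Upper Rates on the Whole Identifiable Range}\label{sec:upper}

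\subsection{Light intervals and the rate functional}

Fix $1\le p<\infty$. Let $\cD$ consist of the intervals $[i2^{-\ell},(i+1)2^{-\ell})$ with integers $i,\ell\ge0$. For $J\in\cD$ and $\lambda\in[\kappa,K]$ define
\[
w_\lambda(J)=|J|e^{-\lambda\inf J},\quad v_\lambda(J)=w_\lambda(J)^{\beta p+1},\quad
\rho_\lambda(J)=n\,w_\lambda(J)^{2\beta+1}|J|\,\mu(J).
\]
If $\xi(0)=\lambda$, then $|q_\xi(J)|\asymp w_\lambda(J)$ by Lemma~\ref{lem:basic}(a). A H\"older bump added to $\xi$ on $q_\xi(J)$ contributes about $v_\lambda(J)$ to the $p$-th power of the loss, and the sample carries information about $\rho_\lambda(J)$ on it. Call $J$ \emph{light} if $\rho_\lambda(J)\le1$, and set
\[
\Psi_n(\lambda)^p=\sum_{J\text{ light}}v_\lambda(J),\qquad
\Omega_{n,x}(\lambda)^p=\sup_{\cA}\sum_{J\in\cA}v_\lambda(J).
\]
The supremum is over families $\cA\subset\cD$ of disjoint intervals with $\sum_{J\in\cA}\rho_\lambda(J)\le x$. The functional $\Psi_n$ gives the minimax rate, and $\Omega_{n,x}$ governs deviations and adaptation.

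\subsection{The estimator and its risk}

Say that $\zeta\in\cF_\beta$ \emph{violates} $J\in\cD$ if
\[
|P_n(J)-P_\zeta(J)|>\tfrac12|J|\,w_{\zeta(0)}(J)^\beta\,P_\zeta(J).
\]
Define
\[
T(\zeta)=\sum_{J\text{ violated by }\zeta}v_{\zeta(0)}(J),\qquad
\widetilde\Xi_n\in\arg\min_{\zeta\in\cF_\beta}T(\zeta).
\]
The function $T$ is bounded, jointly Borel in $\zeta$ and the data, and lower semicontinuous on the compact set $\cF_\beta$. Hence a measurable minimizer exists \cite{BP}. We make no claim of computational efficiency.

The analysis has a deterministic step and a probabilistic step.

\begin{proposition}\label{prop:det}
For every sample and all $\xi,\zeta\in\cF_\beta$,
\[
\|\xi-\zeta\|^p_{L^p(0,a_\xi)}\le C\bigl(T(\xi)+T(\zeta)\bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:prob}
For $\xi\in\cF_\beta$, $\lambda=\xi(0)$ and $x>0$,
\[
\E_\xi T(\xi)\le C\Psi_n(\lambda)^p,\qquad
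\Prob_\xi\bigl(T(\xi)>C\Psi_n(\lambda)^p+C\Omega_{n,x}(\lambda)^p\bigr)\le e^{-x}.
\]
\end{proposition}
See Appendices~\ref{pf:det} and~\ref{pf:prob} for the proofs. Since $T(\widetilde\Xi_n)\le T(\xi)$, they yield the upper half of \eqref{eq:main}.

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:V} alone, for all $\beta>0$, $n\ge1$ and $\xi\in\cF_\beta$,
\[
\E_\xi\|\widetilde\Xi_n-\xi\|^p_{L^p(0,a_\xi)}\le C\,\Psi_n(\xi(0))^p .
\]
Moreover, for each $x>0$, with probability at least $1-e^{-x}$,
\[
\|\widetilde\Xi_n-\xi\|_{L^p(0,a_\xi)}\le C\bigl(\Psi_n(\xi(0))+\Omega_{n,x}(\xi(0))\bigr).
\]
\end{theorem}

\subsection{Unknown smoothness}

Suppose that $H$ is known but $\beta$ is not, and let $n\ge3$. For $b$ in the grid $\{i/\log n:1\le i\le n\}$, let $T_b$ be the statistic $T$ with $b$ in place of $\beta$. Let $z_b$ be the least number such that $\Prob_\xi(T_b(\xi)>z_b)\le n^{-p-1}$ for all $\xi\in\cF_b$. The sets
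\[
\cC_b=\{\zeta\in\cF_b:\ T_{b'}(\zeta)\le z_{b'}\text{ for all grid points }b'\le b\}
\]
are compact and decrease in $b$. Let $\Xi_n^{\rm ad}$ be a measurable selection from the last nonempty one, or the constant $\kappa$ if all are empty.

\begin{theorem}\label{thm:adapt}
For every $\beta>0$,
\[
\sup_{\xi\in\cF_\beta}\E_\xi\|\Xi_n^{\rm ad}-\xi\|^p_{L^p(0,a_\xi)}\le C\sup_{\lambda\in[\kappa,K]}\bigl(\Psi_n(\lambda)+\Omega_{n,\log n}(\lambda)\bigr)^p .
\]
\end{theorem}
See Appendix~\ref{pf:adapt} for the proof.

\begin{remark}
Suppose that the particles are observed at a time $t_n$ with $n\chi^2(p_{t_n}\Vert\pi_\xi)\to0$. The law of the sample is then within $o(1)$ of the stationary one in total variation. As in \cite[Corollary~6.3]{BM}, all our upper rates persist in probability.
\end{remark}

\section{Minimax lower bounds}\label{sec:lower}

\subsection{Local alternatives}

For $\eta>0$, call $\xi_\circ$ an \emph{$\eta$-baseline} if $|\xi_\circ|_\beta\le H/2$ and
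$\kappa+\eta r^\beta\le\xi_\circ(r)\le K-\eta r^\beta$ on $[0,U]$. For small $\eta$ independent of $\lambda\in[\kappa,K]$, one of the functions $\lambda\pm\eta r^\beta$ is an $\eta$-baseline. Each constant in $(\kappa,K)$ is one for some $\eta$.

\begin{lemma}\label{lem:alt}
For each $\eta>0$ there is $\ve_0>0$ with the following property. Let $\xi_\circ$ be an $\eta$-baseline, $\lambda=\xi_\circ(0)$ and $0<\ve\le\ve_0$. Let $\cA\subset\cD$ be a finite disjoint family, and put $R_J=q_{\xi_\circ}(J)$. There exist $\xi_\theta\in\cF_\beta$, $\theta\in\{0,1\}^{\cA}$, with $\xi_{\mathbf 0}=\xi_\circ$, $\xi_\theta(0)=\lambda$ and $a_{\xi_\theta}=a_{\xi_\circ}$, such that:
\begin{enumerate}
\item[(a)] The restrictions of $\xi_\theta$ to $R_J$ and of $q_{\xi_\theta}$ to $J$ depend only on $\theta_J$.
\item[(b)] If $\theta_J\ne\theta'_J$, then $\int_{R_J}|\xi_\theta-\xi_{\theta'}|^p\ge c\ve^pv_\lambda(J)$. If also $J\subset[1,2)$, then
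$\int_J(\sqrt{q_{\xi_\theta}}-\sqrt{q_{\xi_{\theta'}}})^2\dd\mu\ge c\ve^2|J|^{2\beta+3}$.
\item[(c)] $n\chi^2(\pi_{\xi_\theta}\Vert\pi_{\xi_{\theta'}})\le C\ve^2\sum_{J:\theta_J\ne\theta'_J}\rho_\lambda(J)$.
\end{enumerate}
\end{lemma}
See Appendix~\ref{pf:alt} for the proof.

\subsection{Matching bounds and the cost of adaptation}

\begin{theorem}\label{thm:lower}
Let $\beta,H>0$. The infima below are over all estimators.
\begin{enumerate}
\item[(a)] For all $n\ge1$ and $\lambda\in[\kappa,K]$,
\[
\inf_{\wh\Xi}\sup_{\xi\in\cF_\beta:\,\xi(0)=\lambda}\E_\xi\|\wh\Xi-\xi\|_{L^p(0,a_\xi)}\ge c\,\Psi_n(\lambda).
\]
\item[(b)] If $I=[r_-,r_+]$ and $0<r_-<r_+<a'<a_+$, then
\[
\inf_{\wh\Xi}\sup_{\xi\in\cF_\beta:\,a_\xi\ge a'}\E_\xi\|\wh\Xi-\xi\|_{L^2(I)}\ge c_{I,a'}\,n^{-\beta/(2\beta+3)} .
\]
\item[(c)] $\inf_{\wh\pi}\sup_{\xi\in\cF_\beta}\E_\xi\KL(\pi_\xi\Vert\wh\pi)\ge c\,n^{-2(\beta+1)/(2\beta+3)}$.
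\item[(d)] Fix $\lambda\in(\kappa,K)$ and $\delta>0$. Suppose that, for large $n$, an estimator has expected $L^p(0,a_\xi)$-loss at most $n^{-\delta}\Omega_{n,\log n}(\lambda)$ at $\xi\equiv\lambda$. Then, for large $n$, its maximal expected loss over $\cF_\beta$ is at least $c_{\lambda,\delta}\,\Omega_{n,\log n}(\lambda)$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{pf:lower} for the proof. Part (a) and Theorem~\ref{thm:upper} prove \eqref{eq:main}. Parts (b) and (c) show that both rates in Theorem~\ref{thm:mle} are exact. Part (b) is the bound of \cite[Theorem~7.2]{BM} without its hypothesis on critical values.

\section{Explicit rates}\label{sec:explicit}

We now evaluate the functionals when the volume near the minimum behaves like a power.

\begin{assumption}\label{ass:power}
For some $\gamma\ge1$:
\begin{enumerate}
\item[(i)] $\mu(J)\ge c|J|(\sup J)^{\gamma-1}$ for all dyadic $J\subset[0,1)$;
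\item[(ii)] if $\gamma>1$, then $\mu([0,t))\le Ct^\gamma$ for $0<t\le1$;
\item[(iii)] $|\nabla V|\le Ce^{2\kappa V}$ on $\R^d$.
\end{enumerate}
\end{assumption}

By Lemma~\ref{lem:basic}(c), \emph{every} potential satisfies (i) with $\gamma=\max\{1,d/2\}$; for $J=[0,h)$, apply the lemma to its right half. Condition (ii) holds with this $\gamma$ if $\nabla^2V$ is positive definite at all global minimizers. The potential $|x|^a$, $a\ge2$, satisfies all three conditions with $\gamma=\max\{1,d/a\}$. Define
\[
\psi_n=\begin{cases}
n^{-\beta/(2\beta+3)},&(\gamma-1)\beta p<2\beta+3,\\
n^{-\beta/(2\beta+3)}(\log n)^{1/p},&(\gamma-1)\beta p=2\beta+3,\\
n^{-(\beta+1/p)/(2\beta+2+\gamma)},&(\gamma-1)\beta p>2\beta+3,
\end{cases}
\]
and $\tau_n=(\log n/n)^{(\beta+1/p)/(2\beta+2+\gamma)}$.

\begin{theorem}\label{thm:explicit}
Under Assumption~\ref{ass:power}, uniformly in $n\ge3$ and $\lambda\in[\kappa,K]$,
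\[
\Psi_n(\lambda)\asymp\psi_n,\qquad \Psi_n(\lambda)+\Omega_{n,\log n}(\lambda)\asymp\psi_n+\tau_n .
\]
The upper bounds do not use (ii). Thus $\psi_n$ is the minimax rate in $L^p(0,a_\xi)$, and $\Xi_n^{\rm ad}$ attains $\psi_n+\tau_n$ for all $\beta$ at once.

The latter rate is optimal for adaptation. An estimator that is minimax up to logarithmic factors over $\cF_{\beta'}$, for some $\beta'>\beta$, has maximal risk of order at least $\psi_n+\tau_n$ over $\cF_\beta$.
\end{theorem}
See Appendix~\ref{pf:explicit} for the proof.

Taking $p=2$ and $\gamma=\max\{1,d/2\}$ gives \eqref{eq:ou}, with $\tau_n\le C\psi_n$ in its first two cases. The lower bound $\Psi_n\ge cn^{-\beta/(2\beta+3)}$ always holds, by Lemma~\ref{lem:dyadic}(d). So for $d\le4$ the whole-range $L^2$-rate is $n^{-\beta/(2\beta+3)}$ for every $\beta>0$ and every potential satisfying (iii). Some condition like (iii) is needed for any rate to hold.

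\begin{proposition}
For every sequence $\delta_n\to0$ there is a smooth radial potential, equal to $|x|^2$ near the origin and satisfying Assumption~\ref{ass:V}, such that $\Psi_n(\lambda)\ge\delta_n$ for all $\lambda$ and all large $n$.
\end{proposition}
\begin{proof}
Choose $n_1<n_2<\cdots$ with $\delta_n\le e^{-2Kj(\beta+1/p)}$ for $n\ge n_j$. Let $\omega_d$ be the volume of the unit ball. Take a smooth positive function $m$ that equals $\frac d2\omega_ds^{d/2-1}$ on $(0,1]$, is bounded and not integrable on $[1,\infty)$, and is at most $1/n_{j+1}$ on $[2j,2j+1]$ for each $j\ge1$. Define $V$ by $\int_0^{V(x)}m=\omega_d|x|^d$. Then $\dd\mu=m\,\dd s$, and Assumption~\ref{ass:V} holds. For $n_j\le n<n_{j+1}$ the interval $[2j,2j+1)$ is light, so $\Psi_n(\lambda)\ge e^{-2Kj(\beta+1/p)}\ge\delta_n$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{pf:basic}
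(a) We have $\log q_\xi(s)=\log a_\xi-\int_0^s\xi(q_\xi)$. Also $|\xi(q_\xi)-\xi(0)|\le H(q_\xi/U)^{\min\{\beta,1\}}$, and the integral of this bound over $[0,\infty)$ is at most $C$ by \eqref{eq:env}.

(b) The inequalities follow from $D(s)=\int_{q_\xi(s)}^{q_\zeta(s)}\dd u/(u\zeta(u))$. The formula for $D'$ is the chain rule.

(c) Place a minimizer of $V$ at the origin. Let $0<s_1<s_2$ and $L=\sup_{\{V\le s_2\}}|\nabla V|$. If $y\in\R^{d-1}$ and $V(0,y)\le s_1$, then by coercivity $u\mapsto V(u,y)$ crosses $(s_1,s_2)$. It stays in this range on an interval of length at least $(s_2-s_1)/L$. Since $V(x)\le C|x|^2$ near the origin, Fubini's theorem gives
\[
\mu((s_1,s_2))\ge c\,(s_2-s_1)L^{-1}\min\{1,s_1\}^{(d-1)/2}.
\]
This proves the second claim. For the first, let $V(x)\le2M$. The Hessian is bounded on compact sets, so for $0<\ve\le1$,
\[
0\le V(x-\ve\nabla V(x))\le V(x)-(\ve-C_M\ve^2)|\nabla V(x)|^2 .
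\]
A small fixed $\ve$ gives $L\le C_M\sqrt{s_2}$ for $s_2\le2M$, and the claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{pf:block}
Let $B_1,\dots,B_N$ be the bins from left to right. Let $g=|W|/N$, and let $\Delta$ be the maximum in the statement. The ratio $P_\zeta(B_i)/P_\xi(B_i)$ is an average of the continuous function $q_\zeta/q_\xi$. It is therefore a value of that function at some $u_i\in\overline{B_i}$, and Lemma~\ref{lem:basic}(b) gives $|D(u_i)|\le\Delta/\kappa$.

For $0\le i\le k$ we have $u_{4i+3}-u_{4i+1}\ge g$. The mean value theorem gives $t_i\in(u_{4i+1},u_{4i+3})$ with $|D'(t_i)|\le2\Delta/(\kappa g)$. Hence
\[
|\xi(r_i)-\zeta(r_i)|\le\frac{2K\Delta}{\kappa g},\qquad r_i=q_\xi(t_i).
\]
The points $t_i$ are $g$-separated, and $|q_\xi'|$ varies on $W$ by a factor of at most $e^KK/\kappa$. So the $k+1$ points $r_i\in R$ are $c|R|/\Lambda$-separated.

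On $R$, the function $\xi-\zeta$ is within $C|R|^\beta$ of a Taylor polynomial $Q$ of degree at most $k$. Lagrange interpolation gives $\sup_R|Q|\le C_\Lambda\max_i|Q(r_i)|\le C_\Lambda(|R|^\beta+\Delta/g)$. \qed

\subsection{Proof of Theorem~\ref{thm:mle}}\label{pf:mle}
\emph{Reduction to shells.} Write $P=P_\xi$ and $f_\zeta=\log(q_\zeta/q_\xi)$, and set
\[
Y=\sup_{\zeta\in\cF_\beta}\bigl\{(P_n-P)f_\zeta-\tfrac12\KL(\pi_\xi\Vert\pi_\zeta)\bigr\}.
\]
We have $\KL(\pi_\xi\Vert\pi_\zeta)=-Pf_\zeta$. So for any fixed $\zeta\in\cX$,
\[
\tfrac12\KL(\pi_\xi\Vert\pi_{\wh\Xi_n})\le Y-P_nf_{\wh\Xi_n}\le Y-P_nf_\zeta+\ve_{\rm opt}.
\]
It suffices to prove $\E Y\le Cn^{-1+\sigma}$, where $\sigma=1/(2\beta+3)$.

Let $\1_j$ be the indicator of $[j,j+1)$ and $\nu_j=P\1_j$. By \eqref{eq:env} and Assumption~\ref{ass:V}, $\nu_j\le Ce^{-cj}$. By \eqref{eq:env} again, $2+|f|\le L_j:=C(1+j)$ on $[j,j+1)$ for every $f=f_\zeta$. Now $-Pf=P(e^f-1-f)$, and $e^y-1-y\ge y^2/(2+|y|)$ for all real $y$. Therefore
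\[
Y\le\sum_{j\ge0}Y_j,\qquad Y_j=\sup_f\Bigl\{(P_n-P)(f\1_j)-\frac{P(f^2\1_j)}{2L_j}\Bigr\}.
\]
We show that $\E Y_j\le CL_j\nu_j^\sigma n^{-1+\sigma}$, which is summable in $j$. If $n\nu_j<1$, this follows from $\E Y_j\le2L_j\nu_j$. Assume from now on that $n\nu_j\ge1$.

\emph{One shell.} The $i$-th derivative of $\zeta\circ q_\zeta$ is $g_i\circ q_\zeta$, where $g_0=\zeta$ and $g_{i+1}(r)=-r\zeta(r)g_i'(r)$. The function $g_k$ is $(\beta-k)$-H\"older and $q_\zeta$ is Lipschitz, both with bounded constants. Hence $f'=\xi\circ q_\xi-\zeta\circ q_\zeta$ has bounded $\beta$-H\"older norm on $[0,\infty)$.

Divide $[j,j+1)$ into $2^i$ equal cells. Let $f_i$ equal, on each cell, the Taylor polynomial of $f$ of degree $k+1$ at the left endpoint, and let it vanish elsewhere. Then $|f\1_j-f_i|\le C2^{-i(\beta+1)}$. For $h=2^{-\ell}$ this gives $P(f^2\1_j)\ge\frac12Pf_\ell^2-C\nu_jh^{2\beta+2}$, so
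\[
Y_j\le\sup_f\Bigl\{(P_n-P)f_\ell-\frac{Pf_\ell^2}{4L_j}\Bigr\}+C\nu_jh^{2\beta+2}+\sum_{i\ge\ell}\sup_f|(P_n-P)(f_{i+1}-f_i)| .
\]
The functions $f_\ell$ lie in a space of dimension at most $(k+2)/h$. If $(\phi_m)$ is an $L^2(P)$-orthonormal basis of it, the first supremum is almost surely at most $L_j\sum_m((P_n-P)\phi_m)^2$. Its expectation is at most $L_j(k+2)/(nh)$.

On each cell $B$ of level $i+1$, the function $f_{i+1}-f_i$ is a polynomial of degree at most $k+1$ bounded by $C2^{-i(\beta+1)}$. Its coefficients in the monomials rescaled to $B$ obey a bound of the same order. So the $i$-th term of the series has expectation at most
\[
C2^{-i(\beta+1)}\sum_B\sqrt{P(B)/n}\le C2^{-i(\beta+1/2)}\sqrt{\nu_j/n}.
\]
The series thus contributes at most $Ch^{\beta+1/2}\sqrt{\nu_j/n}\le C(\nu_jh^{2\beta+2}+1/(nh))$. Altogether,
\[
\E Y_j\le CL_j\bigl(\nu_jh^{2\beta+2}+1/(nh)\bigr),
\]
and the choice $h\asymp(n\nu_j)^{-\sigma}$ proves the first assertion.

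\emph{The coefficient.} The interval $s_\xi(I)$ lies in $[s_-,s_+]$, where $s_-=K^{-1}\log(a'/r_+)>0$ and $s_+=\kappa^{-1}\log(a_+/r_-)$. Cover $[s_-,s_+]$ by consecutive intervals $W\subset[s_-,s_++1]$ of length $h\le1$. Let $\zeta\in\cF_\beta$. With constants depending on $I$ and $a'$, all their bins satisfy $P_\zeta(B)\asymp P_\xi(B)\ge ch$, by \eqref{eq:env} and Lemma~\ref{lem:basic}(c). Hence
\[
h\sum_B\log^2\frac{P_\zeta(B)}{P_\xi(B)}\le C\sum_B\Bigl(\sqrt{P_\zeta(B)}-\sqrt{P_\xi(B)}\Bigr)^2\le C\,\KL(\pi_\xi\Vert\pi_\zeta).
\]
Lemma~\ref{lem:block} with $R=q_\xi(W)$ now gives
\[
\|\xi-\zeta\|^2_{L^2(I)}\le C\bigl(h^{2\beta}+h^{-2}\KL(\pi_\xi\Vert\pi_\zeta)\bigr).
\]
Optimizing in $h$ bounds the left side by $C\,\KL(\pi_\xi\Vert\pi_\zeta)^{\beta/(\beta+1)}$; this bound is trivial if the divergence exceeds one. Take $\zeta=\wh\Xi_n$ and apply Jensen's inequality. \qed

\subsection{Proof of Proposition~\ref{prop:det}}\label{pf:det}
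Write $w=w_{\xi(0)}$, $v=v_{\xi(0)}$ and $w'=w_{\zeta(0)}$. Call $W\in\cD$ \emph{good} if none of its bins is violated by $\xi$ or by $\zeta$, and \emph{bad} otherwise. Since $|\log(1+y)|\le2|y|$ for $|y|\le1/2$, each bin $B$ of a good interval satisfies
\begin{equation}\label{eq:good}
\Bigl|\log\frac{P_\zeta(B)}{P_\xi(B)}\Bigr|\le|B|\bigl(w(B)^\beta+w'(B)^\beta\bigr)\le2 .
\end{equation}
Let $W_j=[j,j+1)$, and let $j_*\in\{0,1,\dots,\infty\}$ be the first index for which $W_j$ is bad. If $j_*=0$, then $T(\xi)+T(\zeta)\ge c$, and the claim follows from $|\xi-\zeta|\le K$. Assume $j_*\ge1$.

\emph{The two systems of weights are comparable.} If $W_j$ is good, then \eqref{eq:good} and Lemma~\ref{lem:basic}(a) give $|\xi(0)-\zeta(0)|(j+2)\le C$. Thus $w'(J)\asymp w(J)$ for all dyadic $J\subset[0,j_*+1)$.

This has two consequences. First, each bad $W\subset[0,j_*+1)$ has a bin that contributes at least $cv(W)$ to $T(\xi)+T(\zeta)$. A bin determines $W$, so
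\begin{equation}\label{eq:bad}
\sum_{W\subset[0,j_*+1)\text{ bad}}v(W)\le C\bigl(T(\xi)+T(\zeta)\bigr).
\end{equation}
Second, let $W\subset[0,j_*)$ be good, and let $R$ be as in Lemma~\ref{lem:block}. That lemma, \eqref{eq:good} and $|q_\xi(W)|\asymp w(W)$ give
\begin{equation}\label{eq:loc}
\sup_R|\xi-\zeta|\le C_\Lambda\,w(W)^\beta .
\end{equation}

\emph{Energies below $j_*$.} If $s<j_*$ lies in no bad interval, then \eqref{eq:loc} for arbitrarily short $W\ni s$ shows that $\xi=\zeta$ at $q_\xi(s)$. Otherwise $s$ lies in a maximal bad interval $W$. This is not a unit interval, so it has a good parent. By \eqref{eq:loc} for the parent,
\[
\int_{q_\xi(W)}|\xi-\zeta|^p\le Cv(W).
\]

\emph{Energies above $j_*$.} If $j_*<\infty$, apply \eqref{eq:loc} with $W=W_{j_*-1}$, $R=[0,q_\xi(j_*-1)]$ and $\Lambda=(1-e^{-\kappa})^{-1}$. Since $|R|\asymp w(W_{j_*})$, this gives $\int_R|\xi-\zeta|^p\le Cv(W_{j_*})$, and $W_{j_*}$ is bad.

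Adding these bounds and using \eqref{eq:bad} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:prob}}\label{pf:prob}
We drop $\lambda$ from the notation. Let $\cA\subset\cD$ be finite and disjoint. Put $m_J=nP_\xi(J)$ and $y_J=\frac12|J|w(J)^\beta$, so that $m_Jy_J^2\asymp\rho(J)$ by Lemma~\ref{lem:basic}(a). For all real $t_J$,
\[
\E\,e^{\sum_\cA t_JnP_n(J)}=\Bigl(1+\sum_\cA P_\xi(J)(e^{t_J}-1)\Bigr)^n\le\exp\sum_\cA m_J(e^{t_J}-1).
\]
For each choice of signs of the deviations, apply Markov's inequality with $t_J=\log(1\pm y_J)$. Since $(1+y)\log(1+y)-y\ge y^2/3$ for $|y|\le1/2$, there is $c_0>0$ such that
\begin{equation}\label{eq:joint}
\Prob_\xi(\xi\text{ violates every }J\in\cA)\le\prod_{J\in\cA}2e^{-2c_0\rho(J)} .
\end{equation}
The case of one interval and Lemma~\ref{lem:dyadic}(c) give the bound on $\E_\xi T(\xi)$.

Let $\cV$ be the family of maximal intervals violated by $\xi$. It is disjoint, and $T(\xi)\le C\sum_\cV v(J)$ by Lemma~\ref{lem:dyadic}(a). Put
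\[
u_J=\min\{xv(J)/\Psi_n^p,\ c_0\rho(J)\},\qquad\text{so that}\qquad e^{u_J}-1\le\frac{xv(J)}{\Psi_n^p}\,e^{c_0\rho(J)} .
\]
Expand $\prod_\cV(1+(e^{u_J}-1))$ as a sum over the finite subfamilies of $\cV$. By \eqref{eq:joint} and Lemma~\ref{lem:dyadic}(c),
\[
\E\exp\sum_{J\in\cV}u_J\le\prod_{J\in\cD}\Bigl(1+\frac{2xv(J)}{\Psi_n^p}e^{-c_0\rho(J)}\Bigr)\le e^{Cx}.
\]
So $\sum_\cV u_J\le(C+1)x$ with probability at least $1-e^{-x}$. On this event, split $\cV$ according to which term attains the minimum in $u_J$. The first part has $\sum v(J)\le C\Psi_n^p$. The second has $\sum\rho(J)\le Cx$, and therefore $\sum v(J)\le\Omega_{n,Cx}^p\le C\Omega_{n,x}^p$ by Lemma~\ref{lem:dyadic}(c). \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{pf:adapt}
The loss is bounded, and $\Psi_n\ge cn^{-\beta/(2\beta+3)}$ by Lemma~\ref{lem:dyadic}(d). We may therefore assume that $n$ is large. Let $b$ be the largest grid point not exceeding $\beta$, so that $b\ge\beta-1/\log n\ge\beta/2$.

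The truth lies in $\cF_{b'}$ for all $b'\le b$. Hence $\xi\in\cC_b$ with probability at least $1-n^{-p}$. On that event $\Xi_n^{\rm ad}\in\cC_b$ as well, and Proposition~\ref{prop:det} with exponent $b$ bounds the $p$-th power of the loss by $Cz_b$. The risk is thus at most $C(z_b+n^{-p})$, and $n^{-p}\le C\Psi_n^p$.

By Proposition~\ref{prop:prob} with $x=(p+1)\log n$ and Lemma~\ref{lem:dyadic}(c), we have $z_b\le C\sup_\lambda(\Psi_n^p+\Omega_{n,\log n}^p)$, with the functionals computed for the exponent $b$. It remains to replace $b$ by $\beta$.

Since $w_\lambda\le1$, this replacement decreases each $\rho_\lambda(J)$. Light intervals remain light and admissible families remain admissible. If $w_\lambda(J)>1/n$, then $w_\lambda(J)^{bp+1}\le e^pw_\lambda(J)^{\beta p+1}$. By Lemma~\ref{lem:dyadic}(b), the remaining intervals contribute at most $Cn^{-bp}\le Cn^{-\beta p}\le C\Psi_n^p$. \qed

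\subsection{Proof of Lemma~\ref{lem:alt}}\label{pf:alt}
Write $q_\circ,s_\circ,a_\circ$ for the quantities attached to $\xi_\circ$, and $w=w_\lambda$. By Lemma~\ref{lem:basic}(a), $|R_J|\asymp w(J)$, and $r\asymp w(J)/|J|$ for $r\in R_J$. Fix a smooth function $\phi\ge0$ with compact support in $(0,1)$ and $\phi=1$ on $[1/3,2/3]$. Let $\phi_J^1,\phi_J^2$ be its affine copies on the two halves of $R_J$. For numbers $\alpha_J\in[0,1]$ chosen below, set
\begin{gather*}
G_J=\ve|J|w(J)^\beta\bigl(\alpha_J\phi_J^1-(1-\alpha_J)\phi_J^2\bigr),\qquad G_\theta=\sum_{J\in\cA}\theta_JG_J,\\
\frac1{\xi_\theta(r)}=\frac1{\xi_\circ(r)}-rG_\theta'(r).
\end{gather*}

\emph{Membership in $\cF_\beta$.} For $0\le i\le k+1$ we have $|(rG_J')^{(i)}|\le C\ve w(J)^{\beta-i}$. The cases $i=k$ and $i=k+1$ show that $(rG_J')^{(k)}$ is $(\beta-k)$-H\"older with constant $C\ve$. The supports are disjoint, so $rG'_\theta$ has $\beta$-H\"older norm at most $C\ve$. Also $|rG_\theta'(r)|\le C\ve r^\beta$. For small $\ve$, the same two bounds hold for
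\begin{equation}\label{eq:diff}
\xi_\theta-\xi_\circ=\frac{\xi_\circ^2\,rG_\theta'}{1-\xi_\circ\,rG'_\theta},
\end{equation}
because H\"older functions form a Banach algebra. Hence $\xi_\theta\in\cF_\beta$ and $\xi_\theta(0)=\lambda$.

\emph{Normalization.} We have $\int_r^{a_\circ}\dd u/(u\xi_\theta(u))=s_\circ(r)+G_\theta(r)$. Let $q_\theta$ be the inverse of this function. It equals $q_\circ$ off $\bigcup\cA$ and maps each $J\in\cA$ onto $R_J$. On $J$ it depends only on $\theta_J$ and $\alpha_J$.

For $\theta_J=1$, the integral $\int_J(q_\theta-q_\circ)\,\dd\mu$ is continuous in $\alpha_J$. It is nonpositive at $\alpha_J=0$ and nonnegative at $\alpha_J=1$. Choose $\alpha_J$ so that it vanishes. Then $\int q_\theta\,\dd\mu=1$ for every $\theta$, so $q_\theta=q_{\xi_\theta}$ and $a_{\xi_\theta}=a_\circ$. This proves (a).

\emph{Separation and divergence.} The first bound in (b) follows from \eqref{eq:diff}, since $\max\{\alpha_J,1-\alpha_J\}\ge1/2$. By Lemma~\ref{lem:basic}(b),
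\[
|\log(q_\theta/q_\circ)|\asymp|G_\theta\circ q_\circ|\le C\ve .
\]
A coordinate with $\theta_J\neq\theta'_J$ therefore contributes at most $C\ve^2|J|^2w(J)^{2\beta}P_{\xi_\circ}(J)\le C\ve^2\rho_\lambda(J)/n$ to the $\chi^2$-divergence. This is (c).

If $J\subset[1,2)$, then $|G_J\circ q_\circ|\ge c\ve|J|^{\beta+1}$ on a subinterval of length $c|J|$. That subinterval has $\mu$-measure at least $c|J|$ by Lemma~\ref{lem:basic}(c), which gives the second bound in (b). \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}
Apply Lemma~\ref{lem:alt} to a finite disjoint family $\cA$ of light intervals. For a small fixed $\ve$, part (c) and Pinsker's inequality show that the sample laws at neighbouring vertices are within $1/2$ in total variation. Under the uniform prior on $\theta$, any guess $\wh\theta_J$ of $\theta_J$ is then wrong with probability at least $1/4$.

Given $\wh\Xi$, let $\wh\theta_J$ select the nearer of the two alternatives in $L^p(R_J)$. Put
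\[
L=\sum_\cA v_\lambda(J)\1\{\wh\theta_J\ne\theta_J\},\qquad S=\sum_\cA v_\lambda(J).
\]
The $L^p$-loss on $\bigcup R_J$ is at least $cL^{1/p}$. Since $L\le S$, we have $\E L^{1/p}\ge S^{1/p-1}\E L\ge S^{1/p}/4$. So the maximal risk is at least $cS^{1/p}$.

(a) Use the baseline $\lambda\pm\eta r^\beta$. The maximal light intervals are disjoint, and by Lemma~\ref{lem:dyadic}(a) finitely many of them give $S\ge c\Psi_n(\lambda)^p$.

(b) Use a constant baseline $\lambda\in(\kappa,K)$ with $1/Z_\lambda\ge a'$. Fix $J_0\in\cD$ inside $s_\circ(I)$, and take the light subintervals given by Lemma~\ref{lem:dyadic}(d). For $p=2$ they give $S^{1/2}\ge cn^{-\beta/(2\beta+3)}$.

(c) Take the light intervals of length $h\asymp n^{-1/(2\beta+3)}$ given by Lemma~\ref{lem:dyadic}(d) for $J_0=[1,2)$. We have
\[
\KL(\pi_{\xi_\theta}\Vert\wh\pi)\ge\sum_{J\in\cA}\int_{\{V\in J\}}\bigl(\sqrt{\pi_{\xi_\theta}}-\sqrt{\wh\pi}\bigr)^2\dd x .
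\]
Let $\wh\theta_J$ select the nearer alternative in the $J$-th of these distances. By Lemma~\ref{lem:alt}(b), the average risk is at least $ch^{-1}h^{2\beta+3}$.

(d) Use the constant baseline $\lambda$, and write $\Omega=\Omega_{n,\log n}(\lambda)$. Choose a finite disjoint family $\cA$ with $\sum_\cA\rho_\lambda\le\log n$ and $\sum_\cA v_\lambda\ge\Omega^p/2$. Let $\xi_{\1}$ correspond to $\theta=(1,\dots,1)$, and let norms be taken in $L^p(0,a_\circ)$. Then $\Delta:=\|\xi_{\1}-\lambda\|\ge c\ve\Omega$.

By Markov's inequality, the event $E=\{\|\wh\Xi-\lambda\|\ge\Delta/2\}$ has probability at most $C\ve^{-1}n^{-\delta}$ under the baseline. By Cauchy--Schwarz and Lemma~\ref{lem:alt}(c),
\[
\Prob_{\xi_{\1}}(E)^2\le\bigl(1+\chi^2(\pi_{\xi_{\1}}\Vert\pi_{\xi_\circ})\bigr)^n\,\Prob_{\xi_\circ}(E)\le C\ve^{-1}n^{C\ve^2-\delta}.
\]
This tends to zero for a small fixed $\ve$. Outside $E$, the loss at $\xi_{\1}$ is at least $\Delta/2$. \qed

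\subsection{Proof of Theorem~\ref{thm:explicit}}\label{pf:explicit}
We may assume that $n$ is large, and we drop $\lambda$. Put $A=2\beta+2+\gamma$, $h_n=n^{-1/(2\beta+3)}$ and $g_x=(x/n)^{1/A}$. Condition (iii), Lemma~\ref{lem:basic}(c) and $\lambda\ge\kappa$ give
\begin{equation}\label{eq:tail}
\rho(J)\ge cn\,w(J)^{2\beta+3}\qquad\text{for }J\subset[1,\infty).
\end{equation}
For $J_i=[(i-1)h,ih)\subset[0,1)$ we have $w(J_i)\asymp h$, and (i) gives
\begin{equation}\label{eq:mode}
\rho(J_i)\ge cn\,h^Ai^{\gamma-1}.
\end{equation}

\emph{The functional $\Psi_n$.} By \eqref{eq:tail} and Lemma~\ref{lem:dyadic}(b), the light intervals in $[1,\infty)$ contribute at most $Ch_n^{\beta p}$ to $\Psi_n^p$. So do the intervals of length at most $Ch_n$. Conversely, $\Psi_n^p\ge ch_n^{\beta p}$ by Lemma~\ref{lem:dyadic}(d). Together with \eqref{eq:mode}, this settles the case $\gamma=1$.

Let $\gamma>1$. By \eqref{eq:mode}, at most $C(nh^A)^{-1/(\gamma-1)}$ intervals of length $h$ in $[0,1)$ are light, and none is light if $h>Cg_1$.

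For the converse, let $m\le1/h$. By (ii), at least half of $J_1,\dots,J_m$ have $\mu(J_i)\le C(mh)^\gamma/m$, and hence $\rho(J_i)\le Cnh^Am^{\gamma-1}$. For $h_n\le h\le c'g_1$, the choice $m=\lfloor c(nh^A)^{-1/(\gamma-1)}\rfloor$ lies in $[1,1/h]$ and makes these intervals light. The count above is therefore sharp in this range. Summing over dyadic $h$,
\[
\Psi_n^p\asymp h_n^{\beta p}+n^{-1/(\gamma-1)}\sum_{h_n\le h\le g_1}h^{\beta p-(2\beta+3)/(\gamma-1)} .
\]
The sum is geometric and has $\asymp\log n$ terms. The three possible signs of its exponent give the three cases of $\psi_n^p$.

\emph{The functional $\Omega_{n,x}$.} Let $x=\log n$, so that $\tau_n^p=g_x^{\beta p+1}$. In an admissible family, the light members contribute at most $\Psi_n^p$, and there are at most $x$ other members. By \eqref{eq:tail}, those in $[1,\infty)$ contribute at most
\[
Cx(x/n)^{(\beta p+1)/(2\beta+3)}\le Ch_n^{\beta p}.
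\]
By \eqref{eq:mode}, those in $[0,1)$ have length at most $Cg_x$.

In the first case of $\psi_n$ we have $(\beta p+1)/A>\beta p/(2\beta+3)$. These members then contribute at most $Cx\tau_n^p\le Ch_n^{\beta p}$; in particular $\tau_n\le C\psi_n$.

In the other two cases, \eqref{eq:mode} shows that $m$ members of length $h$ in $[0,1)$ require $cnh^Am^\gamma\le x$. So $m\le C(g_x/h)^{A/\gamma}$, and they contribute at most
\[
C\tau_n^p\,(h/g_x)^{\beta p-(2\beta+2)/\gamma}.
\]
The exponent is positive because $\gamma\beta p>2\beta+3$. The sum over $h\le Cg_x$ is therefore at most $C\tau_n^p$. Conversely, by (ii), a single interval $[0,h)$ with $h\asymp g_x$ is admissible, so $\Omega_{n,x}\ge c\tau_n$.

\emph{Optimality for adaptation.} The lower bound $c\psi_n$ is Theorem~\ref{thm:lower}(a), and it suffices in the first case. In the other two, each $\beta'>\beta$ falls in the third case. The exponent $(\beta+1/p)/(2\beta+2+\gamma)$ is strictly increasing in $\beta$. Constant coefficients belong to $\cF_{\beta'}$, so the estimator's risk at a constant $\lambda\in(\kappa,K)$ is eventually at most $n^{-\delta}\Omega_{n,\log n}(\lambda)$ for some $\delta>0$. Theorem~\ref{thm:lower}(d) gives the lower bound $c\tau_n$. \qed

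\section{Auxiliary results}

\begin{lemma}\label{lem:dyadic}
The following hold uniformly in $\lambda\in[\kappa,K]$, which we omit from the notation.
\begin{enumerate}
\item[(a)] $\sum_{J'\in\cD,\,J'\subset J}v(J')\le Cv(J)$ for $J\in\cD$.
\item[(b)] $\sum_{J:\,w(J)\le h}v(J)\le Ch^{\beta p}$ for $h>0$.
\item[(c)] $\Omega_{n,4x}\le C\Omega_{n,x}$ for $x>0$, and $\sum_{J\in\cD}v(J)e^{-t\rho(J)}\le C_t\Psi_n^p$ for $t>0$.
\item[(d)] For each $J_0\in\cD$ there is a dyadic $h\asymp n^{-1/(2\beta+3)}$, with constants depending on $J_0$, such that at least half of the dyadic subintervals of $J_0$ of length $h$ are light. In particular, $\Psi_n\ge cn^{-\beta/(2\beta+3)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $2^i$ subintervals of generation $i$ have $w(J')\le2^{-i}w(J)$. They contribute at most $2^{-i\beta p}v(J)$.

(b) The maximal intervals with $w(J)\le h$ are disjoint, so their weights $w(J)$ sum to at most $\sum_{j\ge0}e^{-\kappa j}$. Each has $v(J)\le h^{\beta p}w(J)$. Now apply (a).

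(c) The left half $J^-$ of $J$ satisfies $v(J^-)=2^{-\beta p-1}v(J)$ and $\rho(J^-)\le\rho(J)/4$. The map $J\mapsto J^-$ is injective and preserves disjointness, which proves the first claim. It also shows that $S(x)=\sum_{\rho(J)\le x}v(J)$ satisfies $S(4x)\le2^{\beta p+1}S(x)$. Hence
\[
\sum_Jv(J)e^{-t\rho(J)}=\int_0^\infty te^{-tx}S(x)\,\dd x\le C_tS(1)=C_t\Psi_n^p .
\]

(d) At least half of the subintervals of length $h$ have $\mu(J)\le2h\mu(J_0)/|J_0|$, and so $\rho(J)\le2nh^{2\beta+3}\mu(J_0)/|J_0|$. Take the largest dyadic $h\le|J_0|$ for which this bound is at most one.
\end{proof}

\end{document}
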